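\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\allowdisplaybreaks
\title{Darboux charts on weak symplectic manifolds}
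\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a coordinate-free solution of the Darboux problem for weak symplectic Banach manifolds: Darboux charts exist if and only if there is locally a torsion-free symplectic connection whose Jacobi operators have symplectic adjoints. We also show that Marsden's obstruction, a jump in the pointwise type of the form, is not the only one. The unitary orbit of a density operator has Darboux charts exactly when the operator has finite rank, whereas the coadjoint orbits of the Schatten unitary groups with $1<p<\infty$ always have them. Darboux's theorem also fails for a homogeneous form on Hilbert space, and for homogeneous forms on reflexive spaces that are constant to any prescribed finite order at every point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

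\subsection*{Motivation and background:}
A closed 2-form $\om$ on a Banach manifold $M$ is \emph{weak symplectic} if the map $\check\om\colon TM\to T^*M$, $u\mapsto\om(u,\cdot)$, is injective, and \emph{strong symplectic} if this map is bijective. The phase spaces of field theory and continuum mechanics are usually only weak symplectic \cite{CM}. A \emph{Darboux chart} is a chart in which $\om$ is constant. Weinstein \cite{Wei} proved that strong symplectic forms have Darboux charts, and in 1972 Marsden \cite{Mar} found a weak one that does not. His form is strong at points arbitrarily close to the origin but not at the origin, so that nearby tangent spaces are not isomorphic as symplectic spaces. This raised the problem of deciding which weak symplectic forms have Darboux charts.

Positive results were obtained by Tromba \cite{Tro} and Bambusi \cite{Bam}. Bambusi attaches to each point $x$ the completion of $T_xM$ in the norm $\|\check\om_xu\|$. For reflexive model spaces he proves that Darboux charts exist if these completions are locally constant and $\om$ extends smoothly to them. The condition is also necessary, see Pelletier \cite[Corollary~11]{Pel}, and there are versions for certain Fr\'echet manifolds \cite{Kum,Eft}. However, local constancy is understood here with respect to a chart. The criterion turns a sufficiently good chart into a Darboux chart, but it does not say when a good chart exists.

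Two questions therefore remain. Can the existence of Darboux charts be read off from geometric data, without a chart being supplied? And is Marsden's obstruction the only one? The second question concerns forms that are homogeneous, or that have \emph{constant type}, meaning that they are constant in suitable smooth local trivializations of $TM$. For the latter it is the integrability problem for the corresponding $G$-structure, cf.~\cite{CP}. To our knowledge neither question has been answered, even for the unitary orbits of density operators. These are the phase spaces of mixed quantum states and the basic examples of symplectic leaves in Banach Lie--Poisson spaces \cite{Bona,OR,BR}.

\subsection*{Main contributions:}
We answer both questions. Theorem~\ref{thm:main} shows that $\om$ has Darboux charts if and only if it is locally preserved by a torsion-free connection whose Jacobi operators $u\mapsto R(u,v)v$ have smooth $\om$-adjoints. The model space is an arbitrary Banach space. The proof uses the connection to select a Liouville form of $\om$ that is dual to a vector field, and then linearizes this vector field.

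The Jacobi operators of a Riemannian metric are self-adjoint. The same argument therefore gives Darboux charts whenever $\om$ is compatible with a weak Riemannian metric that has a Levi-Civita connection. On Hilbert manifolds the local existence of such a metric is also necessary (Theorem~\ref{thm:metric}). In the same way one obtains canonical coordinates on the Lagrangian phase space of an ideal fluid.

The answer to the second question is negative. We prove that the orbit of a self-adjoint trace class operator under the full unitary group has Darboux charts if and only if the operator has finite rank. In contrast, every coadjoint orbit of the Schatten unitary group $U_p$, $1<p<\infty$, has Darboux charts (Theorem~\ref{thm:orbits}). All these orbits are homogeneous and of constant type.

Finally we construct two kinds of polynomial counterexamples. The first lives on a Hilbert space and is homogeneous under affine symplectomorphisms (Theorem~\ref{thm:hilbert}). The second exists for every $k$ on a separable reflexive space. It is homogeneous, has constant type, and agrees with a constant form to order $k$ at every point (Theorem~\ref{thm:order}). Together with the orbits, these examples show that each requirement in our criterion is a separate obstruction. They also show that the reference to a chart cannot be removed from the earlier criteria.

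\subsection*{Future directions:}
Our Hilbert space example is homogeneous but not of constant type, and our examples of constant type are not Hilbert manifolds. We do not know whether the criterion reduces to constant type on Hilbert manifolds, see Open Problem~\ref{q:hilbert}. Our positive results use ordinary differential equations and the inverse function theorem, so they do not cover Fr\'echet manifolds.

\subsection*{Structure of the article:}
Section~\ref{sec:criterion} contains the criterion, and Section~\ref{sec:metrics} its Riemannian version. Unitary orbits are treated in Section~\ref{sec:orbits} and the polynomial examples in Section~\ref{sec:examples}. Appendix~\ref{app} compares our results with conditions that are formulated in charts.

\section{Liouville forms, connections and Darboux charts}\label{sec:criterion}

\subsection*{Connections on Banach manifolds}
Let $M$ be a smooth manifold modeled on a real Banach space $E$. A tensor field is smooth if, in charts, it is a smooth map into the Banach space of bounded multilinear maps. A \emph{connection} is given in each chart by
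\[
\nabla_uY=DY(x)u+\Gamma_x(u,Y(x)),
\]
where $\Gamma$ is a smooth field of bounded bilinear maps. It is torsion-free if $\Gamma$ is symmetric, and its curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For the exponential map, parallel transport and Jacobi fields in this setting we refer to \cite{Lang}.

Let $b$ be a smooth field of bilinear forms on $TM$, either symmetric or skew-symmetric, such that $b_x(u,\cdot)=0$ only for $u=0$. We say that \emph{the Jacobi operators of $\nabla$ have $b$-adjoints} if there is a smooth field $R^\dagger$ of bounded trilinear maps $(T_xM)^3\to T_xM$ with
\begin{equation}\label{eq:adjoint}
b\big(R(u,v)v,w\big)=b\big(u,R^\dagger(w,v)v\big)\qquad\text{for all }u,v,w\in T_xM.
\end{equation}

\subsection*{Adapted charts}
We call a chart centered at $x_0$ \emph{adapted to $b$} if, in this chart,
\begin{equation}\label{eq:adapted}
b_x(u,v)=b_0(S_xu,v)
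\end{equation}
for a smooth map $x\mapsto S_x$ into the space $L(E)$ of bounded operators. Then $S_0=\id$, so after shrinking the chart we may assume that every $S_x$ is invertible.

\begin{lemma}[Normal charts]\label{lem:normal}
Let $\nabla$ be a torsion-free connection with $\nabla b=0$ whose Jacobi operators have $b$-adjoints. Then its normal chart at any point $x_0$ is adapted to $b$.
\end{lemma}

\begin{proof}
Identify $E$ with $T_{x_0}M$ and write $b_0=b_{x_0}$. For small $x\in E$ let $c(t)=\exp(tx)$, $0\le t\le1$, and let $\tau_t\colon E\to T_{c(t)}M$ be parallel transport. The operators
\[
K_tu=\tau_t^{-1}R(\tau_tu,\dot c)\dot c,\qquad
K^\dagger_tu=\tau_t^{-1}R^\dagger(\tau_tu,\dot c)\dot c
\]
depend smoothly on $(t,x)$ as elements of $L(E)$. Since $\tau_t$ preserves $b$, we have $b_0(K_tu,w)=b_0(u,K_t^\dagger w)$. Solve the linear equations
\[
\ddot Y_t+K_tY_t=0,\qquad \ddot Y^\dagger_t+Y^\dagger_tK^\dagger_t=0
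\]
in $L(E)$, both with initial value $0$ and initial velocity $\id$. The solutions are smooth in $(t,x)$. The bounded bilinear forms $\Delta_t(u,w)=b_0(Y_tu,w)-b_0(u,Y^\dagger_tw)$ satisfy
\[
\ddot\Delta_t(u,w)=-\Delta_t(u,K_t^\dagger w),\qquad \Delta_0=\dot\Delta_0=0.
\]
This is a linear differential equation in a Banach space, so $\Delta_t=0$.

As $\nabla$ is torsion-free, $\tau_tY_tu$ is the Jacobi field with initial value $0$ and initial derivative $u$. Hence $D\exp(x)=\tau_1Y_1$, and
\[
(\exp^*b)_x(u,w)=b_0(Y_1u,Y_1w)=b_0(u,Y_1^\dagger Y_1w).
\]
Exchanging $u$ and $w$ and using the (skew-)symmetry of $b$, we obtain \eqref{eq:adapted} with $S_x=Y_1^\dagger Y_1$.
\end{proof}

\subsection*{The criterion}
By a \emph{Liouville form} we mean a 1-form $\Theta$ with $d\Theta=\om$. Liouville forms always exist locally. If $\om$ is only weak symplectic, a given one need not be of the form $i_Z\om$ for a vector field $Z$.

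\begin{theorem}[Intrinsic Darboux theorem]\label{thm:main}
Let $(M,\om)$ be a weak symplectic Banach manifold and $x_0\in M$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{m:a} There is a Darboux chart at $x_0$.
\item\label{m:b} Near $x_0$ there is a torsion-free connection with $\nabla\om=0$ whose Jacobi operators have $\om$-adjoints.
\item\label{m:c} There is a chart centered at $x_0$ that is adapted to $\om$.
\item\label{m:d} Near $x_0$ there is a Liouville form $\Theta=i_Z\om$, where $Z$ is a smooth vector field with $Z(x_0)=0$ and $DZ(x_0)=\frac12\id$.
\end{enumerate}
\end{theorem}

The implication \ref{m:c}$\Rightarrow$\ref{m:a} is a version of Bambusi's theorem \cite{Bam} that does not need reflexivity. Our proof of it uses the linearization of Euler-like vector fields, as in Meinrenken's finite-dimensional treatment \cite{Mei}.

\begin{remark}[Three obstructions]
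Condition \ref{m:b} asks first for a connection that preserves $\om$, then for one that is also torsion-free, and finally for one that also satisfies \eqref{eq:adjoint}. A form of constant type passes the first step, by means of the flat connection of a trivialization. The first step fails in Theorem~\ref{thm:hilbert}. The first succeeds and the second fails in Theorem~\ref{thm:orbits}\ref{o:b}. The first two succeed and the third fails in Theorem~\ref{thm:order} for $k\ge1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{m:a}$\Rightarrow$\ref{m:b}: Take $\Gamma=0$ in a Darboux chart.

\ref{m:b}$\Rightarrow$\ref{m:c}: This is Lemma~\ref{lem:normal}.

\ref{m:c}$\Rightarrow$\ref{m:d}: We work on a ball in the adapted chart. The Poincar\'e lemma gives the Liouville form
\[
\Theta_x(v)=\int_0^1s\,\om_{sx}(x,v)\,ds=\om_0\Big(\int_0^1s\,S_{sx}x\,ds,\;v\Big).
\]
Thus $\Theta=i_Z\om$ for the smooth vector field $Z(x)=S_x^{-1}\int_0^1s\,S_{sx}x\,ds=\frac12x+O(\|x\|^2)$.

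\ref{m:d}$\Rightarrow$\ref{m:a}: We work on a ball in any chart centered at $x_0$. The field $X=2Z$ satisfies $\Lie_X\om=2\om$. By Taylor's formula,
\[
X(tx)=tx+t^2W_t(x),\qquad W_t(x)=\int_0^1(1-s)\,D^2X(stx)(x,x)\,ds .
\]
Put $\om^t_x=\om_{tx}$ for $0\le t\le1$, and let $I(x)=x$ be the scaling field. For $t>0$ the map $x\mapsto tx$ pulls $\om$ back to $t^2\om^t$ and $X$ back to $I+tW_t$. Hence
\[
2\om^t=\Lie_I\om^t+t\Lie_{W_t}\om^t=2\om^t+t\,\partial_t\om^t+t\Lie_{W_t}\om^t .
\]
So $\partial_t\om^t+\Lie_{W_t}\om^t=0$, and by continuity this also holds at $t=0$. Since $W_t(0)=0$, the flow $\varphi_t$ of $W_t$ exists for $0\le t\le1$ on a neighborhood of $0$. The form $\varphi_t^*\om^t$ does not depend on $t$, so $\varphi_1^*\om$ is constant.
\end{proof}

\section{Darboux charts induced by weak Riemannian metrics}\label{sec:metrics}

A \emph{weak Riemannian metric} $g$ is a smooth field of positive definite symmetric bilinear forms. It has at most one torsion-free connection with $\nabla g=0$, its \emph{Levi-Civita connection}, and it may have none. We call $g$ \emph{compatible} with $\om$ if $\om(u,v)=g(Ju,v)$ for a smooth field $J$ of bounded invertible operators. We do not require $J$ to be parallel.

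\begin{theorem}[Compatible metrics]\label{thm:metric}
Let $(M,\om)$ be a weak symplectic Banach manifold and $x_0\in M$.
\begin{enumerate}[label=(\alph*)]
\item\label{r:a} If near $x_0$ there is a compatible weak Riemannian metric that has a Levi-Civita connection, then there is a Darboux chart at $x_0$.
\item\label{r:b} If $M$ is a Hilbert manifold, the converse holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Case \ref{r:a}: The operators $R(u,v)$ are skew with respect to $g$, and $R$ satisfies the first Bianchi identity. The usual algebraic argument then gives the pair symmetry of the curvature, and so
\[
g\big(R(u,v)v,w\big)=g\big(u,R(w,v)v\big).
\]
By Lemma~\ref{lem:normal} we have $g_x=g_0(S_x\cdot,\cdot)$ in the normal chart. Therefore
\[
\om_x(u,v)=g_0(S_xJ_xu,v)=\om_0(J_0^{-1}S_xJ_xu,v).
\]
The chart is adapted to $\om$, and Theorem~\ref{thm:main} applies.

Case \ref{r:b}: In a Darboux chart, $\om(u,v)=(Au,v)$ for an injective skew-adjoint operator $A$. Its polar decomposition is $A=|A|J$ with $J$ orthogonal. The constant metric $g(u,v)=(|A|u,v)$ is compatible with $\om$, and $\Gamma=0$ is its Levi-Civita connection.
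\end{proof}

A weak Riemannian metric on $Q$ also defines the 1-form $\Theta^g_{(q,v)}=g_q(v,dq)$ on $TQ$. Here the Darboux charts are explicit.

\begin{corollary}[Tangent bundles]\label{cor:tangent}
If $g$ has a Levi-Civita connection, then $d\Theta^g$ is a weak symplectic form on $TQ$ with Darboux charts at every point.
\end{corollary}

\begin{proof}
As in the preceding proof, the normal charts of $g$ are adapted to $g$. In such a chart $\Theta^g=g_0(S_qv,dq)$. In the coordinates $(q,p)=(q,S_qv)$ this is $g_0(p,dq)$, whose exterior derivative is constant and weakly non-degenerate.
\end{proof}

\begin{example}[Ideal fluids]
Let $Q$ be the group of volume-preserving diffeomorphisms of Sobolev class $H^s$ of a closed oriented Riemannian $d$-manifold, with $s>d/2+1$. Ebin and Marsden \cite{EM} proved that the $L^2$-metric on $Q$ has a smooth Levi-Civita connection, whose geodesics describe the solutions of the incompressible Euler equations. By Corollary~\ref{cor:tangent}, the phase space $TQ$ has smooth canonical coordinates near every point.
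\end{example}

\section{Darboux charts on unitary orbits}\label{sec:orbits}

Let $\mathcal H$ be a separable complex Hilbert space and $1<p\le\infty$. We write $S^p$ for the Schatten class, with the convention that $S^\infty$ consists of all bounded operators. Let $U_p$ be the group of unitary operators $u$ with $u-1\in S^p$. Its Lie algebra $\mathfrak u_p$ consists of the skew-adjoint elements of $S^p$.

Fix a self-adjoint $\rho\in S^{p'}$, where $1/p+1/p'=1$. It is compact, so $\rho=\sum_\la\la e_\la$, where $\la$ runs through the distinct eigenvalues and the spectral projections $e_\la$ sum to $1$. We write $x_{\la\mu}=e_\la xe_\mu$ for the blocks of an operator $x$. Then $\mathfrak u_p=\fk\oplus\fm$, where $\fk$ consists of the block diagonal elements and $\fm$ of those whose diagonal blocks vanish. The stabilizer $K$ of $\rho$ has Lie algebra $\fk$. The orbit $\mathcal O_p(\rho)=U_p/K$ is a Banach manifold modeled on $\fm$, and
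\[
\om(x,y)=\ii\tr(\rho[x,y])=\ii\tr([\rho,x]y),\qquad x,y\in\fm,
\]
defines an invariant weak symplectic form on it \cite{OR,BR}.

\begin{theorem}[Classification of the orbits with Darboux charts]\label{thm:orbits}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{o:a} If $p<\infty$, or if $\rho$ has finite rank, then $\mathcal O_p(\rho)$ has Darboux charts at every point.
\item\label{o:b} If $p=\infty$ and $\rho$ has infinite rank, then $\om$ has constant type, but no nonempty open subset of $\mathcal O_\infty(\rho)$ carries a torsion-free connection with $\nabla\om=0$. In particular there is no Darboux chart at any point.
\end{enumerate}
\end{theorem}

\subsection*{Connections on the orbit}
Both cases use Nomizu's description of connections on a reductive homogeneous space \cite{Nom}, in the following local form. Let $\sigma$ be a local section of $U_p\to U_p/K$, and split $\vartheta=\sigma^{-1}d\sigma$ as $\vartheta_\fk+\vartheta_\fm$. Then $\vartheta_\fm$ is a local trivialization of the tangent bundle in which all invariant tensor fields are constant. In particular $\om$ has constant type.

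\begin{lemma}[Reduction to a bilinear map]\label{lem:nomizu}
Let $b$ be an invariant field of bilinear forms on $U_p/K$. A torsion-free connection with $\nabla b=0$ exists near a given point if and only if there is a bounded bilinear map $L\colon\fm\times\fm\to\fm$ with
\begin{equation}\label{eq:L}
L(x,y)-L(y,x)=[x,y]_\fm,\qquad b(L(x,y),z)+b(y,L(x,z))=0 .
\end{equation}
\end{lemma}

\begin{proof}
The connections on the domain of $\sigma$ are exactly those given by
\[
\vartheta_\fm(\nabla_XY)=X(\vartheta_\fm Y)+[\vartheta_\fk X,\vartheta_\fm Y]+L(\vartheta_\fm X,\vartheta_\fm Y)
\]
for a smooth field $L$ of bounded bilinear maps. By the Maurer--Cartan equation $d\vartheta(X,Y)=-[\vartheta X,\vartheta Y]$, the torsion is $L(x,y)-L(y,x)-[x,y]_\fm$. Since $\operatorname{ad}\fk$ preserves $b$, the equation $\nabla b=0$ is the second identity in \eqref{eq:L}. For one implication evaluate $L$ at a point, and for the other take $L$ constant.
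\end{proof}

\subsection*{Existence of Darboux charts}
For $s\in\R$ and an operator $x$ with finitely many nonzero blocks, put
\[
M^\pm_sx=\sum_{\pm(\la-\mu)>0}|\la-\mu|^{\ii s}x_{\la\mu}.
\]
We need two facts from Potapov and Sukochev \cite[Lemmas 5 and 6]{PS}. First, for $1<p<\infty$ there is a constant $c_p$, depending only on $p$, such that
\begin{equation}\label{eq:PS1}
\|M_s^\pm x\|_p\le c_p(1+|s|)\|x\|_p .
\end{equation}
They state this for integer values of $\la,\mu$. It extends to finitely many real values by scaling and rational approximation. Second, there is a function $\gamma$ with $\int_\R(1+|s|)^2|\gamma(s)|\,ds<\infty$ such that
\begin{equation}\label{eq:PS2}
\frac{a}{a'}=\int_\R\gamma(s)\,a^{\ii s}(a')^{-\ii s}\,ds\qquad\text{for }0<a\le a'.
\end{equation}
We apply these facts to a bilinear map, in the manner of \cite{PSS}.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}\ref{o:a}]
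Assume first that $p<\infty$. The elements of $\fm$ with finitely many nonzero blocks have finite rank and are dense. We compute with these and extend by continuity.

By \eqref{eq:PS1}, $J=\ii(M_0^+-M_0^-)$ is a bounded operator on $\fm$. It commutes with $\operatorname{Ad}K$ and satisfies $J^2=-\id$. Define $G$ by $(Gx)_{\la\mu}=|\la-\mu|x_{\la\mu}$. Then
\[
g(x,y)=\om(Jx,y)=-\tr\big((Gx)y\big)
\]
is bounded and symmetric, and $g(x,x)=\sum_{\la,\mu}|\la-\mu|\,\|x_{\la\mu}\|_2^2$. So $g$ defines an invariant weak Riemannian metric compatible with $\om$. By Theorem~\ref{thm:metric} it suffices to construct its Levi-Civita connection locally.

For $x,y\in\fm$ define
\[
B(x,y)=\sum_{\la,\mu,\nu\text{ distinct}}\frac{|\mu-\nu|-|\la-\mu|}{|\la-\nu|}\;x_{\la\mu}y_{\mu\nu}.
\]
We claim that $\|B(x,y)\|_p\le C\|x\|_p\|y\|_p$. The coefficient equals $1$ if $\la$ lies between the other two eigenvalues, $-1$ if $\nu$ does, and $1-2|\la-\mu|/|\la-\nu|$ if $\mu$ does. For each of the six orderings of $\la,\mu,\nu$, the sum of the corresponding products $x_{\la\mu}y_{\mu\nu}$ is $M_0^\pm(M_0^\pm x\cdot M_0^\pm y)$ for a suitable choice of the three signs. By \eqref{eq:PS2},
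\[
\sum_{\la>\mu>\nu}\frac{|\la-\mu|}{|\la-\nu|}\,x_{\la\mu}y_{\mu\nu}
=\int_\R\gamma(s)\,M^+_{-s}\big(M^+_sx\cdot M^+_0y\big)\,ds,
\]
and the same holds with $M^-$ for $\la<\mu<\nu$. The claim now follows from \eqref{eq:PS1} and $\|xy\|_p\le\|x\|_p\|y\|_p$.

We have $B(x,y)^*=-B(y,x)$, so $\Sigma(x,y)=B(x,y)+B(y,x)$ lies in $\fm$. Comparing blocks shows that $G\Sigma(x,y)=([x,Gy]+[y,Gx])_\fm$. Hence
\[
g(\Sigma(x,y),z)=-\tr\big(([x,Gy]+[y,Gx])z\big)=g([z,x]_\fm,y)+g(x,[z,y]_\fm).
\]
Put $L(x,y)=\frac12[x,y]_\fm+\frac12\Sigma(x,y)$. The first identity in \eqref{eq:L} holds because $\Sigma$ is symmetric. Setting $z=y$ above gives $g(L(x,y),y)=0$, which is equivalent to the second. By Lemma~\ref{lem:nomizu}, $g$ has a Levi-Civita connection near every point.

If $p=\infty$ and $\rho$ has finite rank, there are only finitely many blocks. Then $J$ and $B$ are clearly bounded, and the rest of the proof is unchanged.
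\end{proof}

\subsection*{Non-existence of Darboux charts}
We show that a solution of \eqref{eq:L} would make triangular truncation bounded in the operator norm, which is classically false \cite{KP}. The averaging step is of the kind used by Rudin \cite{Rud}.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}\ref{o:b}]
Suppose that $L$ solves \eqref{eq:L} for $b=\om$. Extend $L$ and $\om$ complex bilinearly to $\fm\oplus\ii\fm$, the space of all bounded operators with vanishing diagonal blocks. Let $C$ be the norm of the extension of $L$.

Fix $N\ge2$ and $0<\ep\le\frac12$. Since $\rho$ is compact and has infinite rank, it has unit eigenvectors $v_1,\dots,v_{2N}$ whose eigenvalues satisfy $0<|\la_{j+1}|\le\ep|\la_j|$. Let $E_{jk}$ be the corresponding matrix units. For distinct $j,k,l$ let $a_{jkl}$ be the $(j,l)$ entry of $L(E_{jk},E_{kl})$, so that $|a_{jkl}|\le C$.

As $[E_{jk},E_{lj}]=-E_{lk}$, the first identity in \eqref{eq:L} shows that the $(l,k)$ entry of $L(E_{jk},E_{lj})$ is $a_{ljk}-1$. Moreover $\om(y,E_{lj})$ is $\ii(\la_j-\la_l)$ times the $(j,l)$ entry of $y$. The second identity, applied to $(E_{jk},E_{kl},E_{lj})$, therefore reads
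\[
(\la_j-\la_l)\,a_{jkl}=(\la_l-\la_k)(a_{ljk}-1).
\]
Put $\delta=4\ep(C+1)$. If $j$ is the smallest of the three indices, this gives $|a_{jkl}|\le\delta$. If $k$ is the smallest, it gives $|a_{ljk}-1|\le\delta$. In particular, for $j,l\le N$,
\begin{equation}\label{eq:triangle}
|a_{j,N+l,l}|\le\delta\quad\text{if }j<l,\qquad\qquad |a_{j,N+l,l}-1|\le\delta\quad\text{if }j>l.
\end{equation}

Now take
\[
x=\sum_{\substack{j,l\le N\\ j\ne l}}\frac{1}{j-l}E_{j,N+l},\qquad y=\sum_{l\le N}E_{N+l,l}.
\]
Then $\|y\|=1$, and $\|x\|\le\pi$ by Hilbert's inequality. Let $t$ range over the torus of unitary operators with $tv_j=t_jv_j$ that are the identity on the orthogonal complement of the $v_j$. These operators commute with $\rho$, and the Haar average
\[
z=\int t^*L(txt^*,tyt^*)\,t\;dt
\]
has norm at most $\pi C$. For $r,s\le N$, the contribution of the pair $(E_{j,N+l},E_{N+m,m})$ to the $(r,s)$ entry of $z$ carries the character $\bar t_rt_st_j\bar t_{N+l}t_{N+m}\bar t_m$. Since $j\ne l$, this character is trivial only if $m=l$, $r=j$ and $s=l$. So the upper left $N\times N$ block of $z$ has zero diagonal, and its other entries are $a_{j,N+l,l}/(j-l)$.

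Evaluating the quadratic form of $z$ on the unit vector $N^{-1/2}(v_1+\dots+v_N)$ and using \eqref{eq:triangle}, we get
\[
\pi C\ \ge\ \frac1N\sum_{1\le l<j\le N}\frac1{j-l}-N\delta\ \ge\ \log N-1-N\delta .
\]
Letting first $\ep\to0$ and then $N\to\infty$ gives a contradiction.
\end{proof}

\section{Homogeneous symplectic structures without Darboux charts}\label{sec:examples}

In this section we perturb a Liouville form, so that the resulting 2-form is automatically closed. This device is familiar from magnetic terms in mechanics. It was used by Bauer, Ishida and Michor \cite{BIM} to construct weak symplectic forms on spaces of curves.

\subsection*{Perturbations of the canonical Liouville form}
Let $V$ and $F$ be Banach spaces with a bounded pairing $\langle\cdot,\cdot\rangle\colon F\times V\to\R$ that separates points on both sides. All polynomial maps below are continuous. For a 1-form $\alpha$ on $V$ with polynomial coefficients, we define on $E=V\times F$
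\[
\Theta^\alpha=\langle p,dq\rangle+\alpha,\qquad \om^\alpha=d\Theta^\alpha .
\]
Explicitly,
\[
\om^\alpha_{(q,p)}\big((u,\xi),(v,\eta)\big)=\langle\xi,v\rangle-\langle\eta,u\rangle+d\alpha_q(u,v).
\]
If $(u,\xi)$ is in the kernel, then testing with $(0,\eta)$ gives $u=0$, and testing with $(v,0)$ gives $\xi=0$. So $\om^\alpha$ is weak symplectic. We write $\om^0$ for the constant form obtained from $\alpha=0$. We call $\alpha$ \emph{trivial} if
\[
\alpha=\langle A(q),dq\rangle+df
\]
for polynomial maps $A\colon V\to F$ and $f\colon V\to\R$.

\begin{lemma}[Homogeneity]\label{lem:homog}
Let $T_a(q)=q+a$, and suppose that $T_a^*\alpha-\alpha=\langle A_a(q),dq\rangle+df_a$ is trivial. Then for every $b\in F$ the map
\[
\Phi_{(a,b)}(q,p)=\big(q+a,\;p+b-A_a(q)+A_a(0)\big)
\]
is a symplectomorphism of $(E,\om^\alpha)$ that sends $0$ to $(a,b)$.
\end{lemma}

\begin{proof}
The map is polynomial with polynomial inverse. The form $\Phi_{(a,b)}^*\Theta^\alpha-\Theta^\alpha=\langle b+A_a(0),dq\rangle+df_a$ is closed.
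\end{proof}

\begin{lemma}[The obstruction]\label{lem:obstruction}
Let the coefficients of $\alpha$ be homogeneous of degree $n-1$, where $n\ge3$. If $\om^\alpha$ has a Darboux chart at $0$, then $\alpha$ is trivial.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} there is a vector field $X$ near $0$ with $\Lie_X\om^\alpha=2\om^\alpha$ and Taylor series $I+X_2+X_3+\cdots$. Here $I$ is the scaling field and $X_j$ is homogeneous of degree $j$. We have $\om^\alpha=\om^0+d\alpha$ and $\Lie_Id\alpha=n\,d\alpha$. Comparing the terms whose coefficients have degree $n-2$ gives
\[
d\big(i_{X_{n-1}}\om^0\big)+n\,d\alpha=2\,d\alpha .
\]
Restrict this identity to $V\times\{0\}$, and let $A(q)$ be the $F$-component of $X_{n-1}(q,0)$. Then $(n-2)\alpha+\langle A(q),dq\rangle$ is closed. By the Poincar\'e lemma it is the differential of a polynomial.
\end{proof}

\subsection*{A homogeneous form on Hilbert space}
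Let $\ell^2$ be the real Hilbert space with orthonormal basis $e_0,e_1,\dots$ and inner product $(\cdot,\cdot)$, and let $\Lambda e_j=2^{-j}e_j$. Take $V=F=(\ell^2)^3$, write $q=(w,x,y)$, and use the pairing
\[
\langle p,q\rangle=(p_1,w)+(\Lambda p_2,x)+(\Lambda p_3,y).
\]
Let $K(w)$ be the matrix whose only nonzero entries are
\[
K(w)_{j,\,j+2^k}=2^{-j}w_k,\qquad j,k\ge0 .
\]
Its Hilbert--Schmidt norm is at most $2\|w\|$. We put $\alpha=(K(w)x,dy)$.

\begin{theorem}[Homogeneity does not suffice]\label{thm:hilbert}
The affine symplectomorphisms of $\om^\alpha$ act transitively on the Hilbert space $E$. No nonempty open subset of $E$ carries a connection with $\nabla\om^\alpha=0$. In particular there is no Darboux chart at any point.
\end{theorem}

\begin{proof}
Both assertions concern the equation
\begin{equation}\label{eq:split}
K(w)=\Lambda A+B\Lambda
\end{equation}
for bounded operators $A$ and $B$. It can be solved for each $w$, but not by bounded linear functions of $w$.

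\emph{Homogeneity.} Paley's inequality \cite{Pal} states that $\sum_k|\hat h(2^k)|^2\le C\|h\|_1^2$ for $h$ in the Hardy space $H^1(\T)$. So for $w\in\ell^2$ the functional $h\mapsto\sum_kw_k\hat h(2^k)$ is bounded on $H^1(\T)$. By the Hahn--Banach theorem there is $\phi\in L^\infty(\T)$ with $\hat\phi(-2^k)=w_k$ and $\hat\phi(-m)=0$ for all other $m\ge0$. Replacing $\phi(\theta)$ by $\frac12(\phi(\theta)+\overline{\phi(-\theta)})$, we may assume that $\hat\phi$ is real. The Toeplitz matrix $A_{jl}=\hat\phi(j-l)$ is bounded. So is the matrix with entries $B_{jl}=-2^{l-j}\hat\phi(j-l)$ for $j>l$ and $B_{jl}=0$ otherwise. These two matrices solve \eqref{eq:split}.

For $a=(w',x',y')$ we have
\[
T_a^*\alpha-\alpha=(K(w')x,dy)+(K(w)x',dy)+(K(w')x',dy).
\]
We treat the three terms modulo differentials of polynomials. If $A,B$ solve \eqref{eq:split} for $w'$, the first term is equivalent to $(\Lambda Ax,dy)-(\Lambda B^*y,dx)$. The second is equivalent to $-(K(dw)x',y)$, which equals $(A'y,dw)$ for a bounded operator $A'$. The third is exact. So $T_a^*\alpha-\alpha$ is trivial with a linear map $A_a$, and Lemma~\ref{lem:homog} gives the first assertion.

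\emph{Absence of connections.} By homogeneity it suffices to consider a connection near $0$. Let $\Gamma$ be its Christoffel symbol at $0$, and regard $w,x,y$ as vectors in the three factors of $V\subset E$. The equation $\nabla\om^\alpha=0$ at the origin gives
\[
(K(w)x,y)=\om^0(\Gamma(w,x),y)+\om^0(x,\Gamma(w,y)).
\]
Thus \eqref{eq:split} has solutions $A(w),B(w)$ that are linear in $w$ and have norm at most $C\|w\|$. Taking the $(j,j+2^k)$ entry for $w=e_k$, we find
\[
|A(e_k)_{j,\,j+2^k}-1|\le C\,2^{-2^k}.
\]
Extend $A$ complex linearly, so that $\|A(w)\|\le2C\|w\|$, and use the Hermitian inner product. For
\[
w_\theta=\sum_{k<d}e^{-\ii2^k\theta}e_k,\qquad x_\theta=N^{-1/2}\sum_{l<N}e^{\ii l\theta}e_l,
\]
we obtain
\[
2C\sqrt d\ \ge\ \frac1{2\pi}\int_0^{2\pi}\big(A(w_\theta)x_\theta,x_\theta\big)\,d\theta
=\sum_{k<d}\frac1N\sum_{0\le j<N-2^k}A(e_k)_{j,\,j+2^k}.
\]
Letting $N\to\infty$ gives $2C\sqrt d\ge d-C$, which is false for large $d$.
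\end{proof}

\subsection*{Forms that are constant to high order}
In the next examples the symplectomorphisms depend smoothly on the point, and the obstruction appears at an arbitrarily high order.

\begin{theorem}[No finite order suffices]\label{thm:order}
For every integer $k\ge0$ there are a separable reflexive Banach space $E$, a weak symplectic form $\om$ on $E$ with polynomial coefficients, and a constant weak symplectic form $\om^0$, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{k:a} There is a polynomial map $(x,y)\mapsto\Phi_x(y)$ from $E\times E$ to $E$ such that each $\Phi_x$ is a symplectomorphism of $\om$, with $\Phi_x(0)=x$ and
\[
(\Phi_x^*\om)_y=\om^0+O(\|y\|^{k+1}).
\]
\item\label{k:b} The form $\om$ has constant type. If $k\ge1$, it is preserved by a torsion-free connection on $E$.
\item\label{k:c} There is no Darboux chart at any point.
\end{enumerate}
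\end{theorem}

\begin{proof}
Put $n=k+3$. Let $Z_N$ be the subgroup of order $N$ of $\T=\R/2\pi\Z$, with the distance induced from $\T$. Let $\operatorname{Lip}(Z_N)$ be the space of real functions on $Z_N$, normed by the sum of the supremum norm and the Lipschitz constant. Set
\[
V_0=\Big(\bigoplus_{N\ge1}\ell^1(Z_N)\Big)_{\ell^2},\qquad
F_0=\Big(\bigoplus_{N\ge1}\operatorname{Lip}(Z_N)\Big)_{\ell^2},\qquad
\langle p,q\rangle=\sum_N\sum_{t\in Z_N}p_N(t)q_N(t).
\]
We take $V=V_0^n$ and $F=F_0^n$. An $\ell^2$-sum of finite-dimensional spaces is separable and reflexive, hence so is $E=V\times F$.

A uniformly bounded sequence $\kappa=(\kappa_N)$ of functions on $\T^n$ defines the bounded $n$-linear form
\[
[\kappa](q_1,\dots,q_n)=\sum_N\sum_{\theta\in Z_N^n}\kappa_N(\theta)\,q_{1,N}(\theta_1)\cdots q_{n,N}(\theta_n).
\]
Let $[\kappa]_i$ be the 1-form on $V$ obtained by replacing $q_i$ with $dq_i$. Then $d[\kappa]=\sum_i[\kappa]_i$. We call $\kappa$ \emph{$i$-regular} if the $\kappa_N$ are Lipschitz in $\theta_i$, uniformly in $N$ and in the other variables. In this case the sum over the other variables is an element of $\operatorname{Lip}(Z_N)$ of norm at most $C\prod_{l\ne i}\|q_{l,N}\|_1$. Hence
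\begin{equation}\label{eq:regular}
[\kappa]_i=\langle A(q),dq_i\rangle
\end{equation}
for a bounded $F_0$-valued multilinear function $A$ of the $q_l$ with $l\ne i$.

Our kernels are periodic versions of the classical non-Lipschitz function $x_j\log|x|$. For $1\le j<n$ put
\[
\sigma_N(\theta)=N^{-2}+\sum_{l<n}\big(1-\cos(\theta_n-\theta_l)\big),\qquad
\kappa^j_N(\theta)=\sin(\theta_n-\theta_j)\log\sigma_N(\theta).
\]
We have $0<\sigma_N\le2n$ and
\[
1-\cos(\theta_n-\theta_j)\le\sigma_N,\qquad
|\sin(\theta_n-\theta_j)|\le\sqrt{2\sigma_N},\qquad
|\partial_i\sigma_N|\le n\sqrt{2\sigma_N}.
\]
It follows that, uniformly in $N$ and $\theta$,
\[
\kappa_N^j=O(1),\qquad \partial_i\kappa_N^j=O(1)\quad\text{for }i\notin\{j,n\},\qquad
\partial_n\kappa_N^j=\log\sigma_N+O(1).
\]
So $\kappa^j$ is $i$-regular for $i\notin\{j,n\}$, and $\kappa^1-\kappa^j$ is $n$-regular. We define
\[
\alpha=[\kappa^1]_n,\qquad \om=\om^\alpha .
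\]

Part \ref{k:a}: Let $a\in V$. For a nonempty set $S\subset\{1,\dots,n-1\}$, a superscript $S$ will indicate that $q_i$ is replaced with the constant $a_i$ for all $i\in S$. By multilinearity, $T_a^*\alpha-\alpha=\sum_S[\kappa^1]^S_n$. With $j=\min S$ we have
\[
[\kappa^1]^S_n=[\kappa^1-\kappa^j]^S_n-\sum_{i<n,\ i\notin S}[\kappa^j]^S_i+d\big([\kappa^j]^S\big).
\]
Since $j\in S$, formula \eqref{eq:regular} applies to every term on the right except the last. So $T_a^*\alpha-\alpha$ is trivial, and $A_a(q)$ is a polynomial in $(a,q)$. Lemma~\ref{lem:homog} provides the maps $\Phi_x$. Finally $\Phi_x^*\om=\om=\om^0+d\alpha$, and the coefficients of $d\alpha$ are homogeneous of degree $n-2=k+1$.

Part \ref{k:b}: The operators $P_x=D\Phi_x(0)$ are invertible and smooth in $x$, and they satisfy $\om_x(P_xu,P_xv)=\om^0(u,v)$. So $\om$ has constant type. The formula
\[
\Gamma_x(P_xu,P_xv)=-D^2\Phi_x(0)(u,v)
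\]
defines a torsion-free connection whose Christoffel symbol vanishes at $x$ in the chart $\Phi_x^{-1}$. If $k\ge1$, the first derivative of $\om$ also vanishes at $x$ in this chart. Hence $\nabla\om=0$.

Part \ref{k:c}: By \ref{k:a} and Lemma~\ref{lem:obstruction}, it suffices to show that $\alpha$ is not trivial. Suppose that $\alpha=\sum_i\langle A_i(q),dq_i\rangle+df$. Pull this identity back by $q\mapsto(t_1q_1,\dots,t_nq_n)$ and take the coefficient of $t_1\cdots t_n$. This allows us to assume that $f$ is multilinear in $q_1,\dots,q_n$, and that $A_i$ is a multilinear function of the $q_l$ with $l\ne i$. Comparing the coefficients of $dq_i$ gives
\[
f=-\langle A_i,q_i\rangle\quad\text{for }i<n,\qquad f-[\kappa^1]=-\langle A_n,q_n\rangle .
\]
For $\theta\in Z_N^n$ put $f_N(\theta)=f(\delta_{\theta_1},\dots,\delta_{\theta_n})$, where $\delta_t$ is the unit mass at $t$ in the summand $\ell^1(Z_N)$. Since the $A_i$ are bounded, there is a constant $C$, independent of $N$, such that $f_N$ is $C$-Lipschitz in each of $\theta_1,\dots,\theta_{n-1}$ and $f_N-\kappa_N^1$ is $C$-Lipschitz in $\theta_n$.

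Let $\ep=2\pi/N$ and $t\in Z_N$. We pass from $(t,\dots,t)$ to $(t+\ep,\dots,t+\ep)$ by moving first $\theta_n$ and then the other variables, one at a time. This gives
\[
\big|f_N(t+\ep,\dots,t+\ep)-f_N(t,\dots,t)-c_N\big|\le nC\ep,
\]
where
\[
c_N=\kappa^1_N(t,\dots,t,t+\ep)=\sin\ep\,\log\big(N^{-2}+(n-1)(1-\cos\ep)\big).
\]
Summing over $t\in Z_N$, the values of $f_N$ cancel, and we obtain $N|c_N|\le2\pi nC$. But $N|c_N|$ is asymptotic to $4\pi\log N$, a contradiction.
\end{proof}

\begin{remark}[Liouville vector fields]
In these examples the linear vector field $Z(q,p)=(\frac1nq,\frac{n-1}np)$ satisfies $\Lie_Z\Theta^\alpha=\Theta^\alpha$. So $i_Z\om$ is a Liouville form and $Z(0)=0$. The condition on $DZ(x_0)$ in Theorem~\ref{thm:main}\ref{m:d} therefore cannot be omitted.
\end{remark}

\begin{question}\label{q:hilbert}
Does every weak symplectic form of constant type on a Hilbert manifold have Darboux charts? By Theorem~\ref{thm:metric}, this asks whether such a form is always locally compatible with a weak Riemannian metric that has a Levi-Civita connection.
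\end{question}

\appendix

\section{Conditions formulated in charts}\label{app}

\subsection*{The bundle of completions}
Let $\widehat{T_xM}$ be the completion of $T_xM$ in the norm $\|\check\om_xu\|$. The Darboux theorems in \cite[Theorems 8 and 12]{Pel} are stated for reflexive model spaces under two hypotheses: the spaces $\widehat{T_xM}$ form a Banach bundle $\widehat{TM}$, and $\om$ extends smoothly to $TM\times\widehat{TM}$. The proof uses a trivialization of $\widehat{TM}$ that is induced by a chart. This requirement is explicit in \cite[Corollary~11]{Pel}, and our results show that it is essential.

Indeed, suppose that $\om_x(P_xu,P_xv)=\om^0(u,v)$ for a smooth trivialization $P$ of $TM$. Then $\check\om_xP_x=(P_x^{-1})^*\check\om^0$, so $P_x$ extends to an isomorphism between the completions. These extensions make $\widehat{TM}$ a trivial Banach bundle, in which both the inclusion of $TM$ and the extended form are constant. The forms of Theorem~\ref{thm:order} thus satisfy both hypotheses when these are read in terms of abstract bundles, and yet they have no Darboux charts.

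\subsection*{The symplectic gradient of the form}
In \cite[Appendix~B]{BIM}, the definition of a weak symplectic manifold includes the requirement that the derivative of $\om$ in a chart can be represented by $\om$ itself:
\begin{equation}\label{eq:gradient}
D\om_x(u)(v,w)=\om_x\big(C_x(u,v),w\big)=\om_x\big(C'_x(v,w),u\big)
\end{equation}
for smooth fields $C,C'$ of bounded bilinear maps. On Banach manifolds this requirement is equivalent to the Darboux property.

\begin{proposition}
A weak symplectic form on a Banach manifold satisfies \eqref{eq:gradient} in some chart at $x_0$ if and only if it has a Darboux chart at $x_0$.
\end{proposition}

\begin{proof}
In a Darboux chart take $C=C'=0$. Conversely, suppose that \eqref{eq:gradient} holds on a ball around $x_0=0$. Then $\frac{d}{dt}\check\om_{tx}=\check\om_{tx}\circ C_{tx}(x,\cdot)$. Let $S(t,x)\in L(E)$ be the solution of
\[
\partial_tS=S\circ C_{tx}(x,\cdot),\qquad S(0,x)=\id .
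\]
It is smooth in $(t,x)$, and uniqueness for linear equations in $L(E,E^*)$ gives $\check\om_x=\check\om_0\circ S(1,x)$. So the chart is adapted to $\om$, and Theorem~\ref{thm:main} applies.
\end{proof}

In particular, the forms in Theorems~\ref{thm:orbits}\ref{o:b}, \ref{thm:hilbert} and \ref{thm:order} violate \eqref{eq:gradient} in every chart.

\end{document}
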